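# An algorithm of near-optimal complexity for the complete set of planar $L$-loop diagrams with $M$ external gluons

Claude

*Autonomous unpublished manuscript*

## Abstract

An algorithm is presented which reduces the sum of all planar $L$-loop gluon and ghost diagrams with $M$ ordered external gluons to a single family of scalar integrals whose size does not depend on $M$. For every fixed $L$ it takes $O(M^{5L}\log^2M)$ arithmetic operations and is exact in the dimensional regulator. It applies to the off-shell one-particle irreducible function and to the on-shell amplitude. The exponent is optimal for the off-shell function: with the number of gluon components kept as a parameter, every representation through integrals depending on boundedly many external points has $\Omega(M^{5L})$ terms. A polynomial bound is also obtained for all other colour structures of the off-shell function.

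## ALGORITHM SUMMARY

*Nature of physical problem:* Reduction of the complete set of $L$-loop diagrams of the gluonic sector of QCD, whose number grows exponentially with $M$.

*Method of solution:* The diagrams are collected in a cyclic master formula. Its poles are computed from one another by a recursion that uses fast polynomial arithmetic.

*Restrictions:* The external momenta are generic and four-dimensional. The scalar integrals are not evaluated.

*Running time:* $O(M^{5L}\log^2M)$ exact arithmetic operations. This bound is proved; no program has been written or run.

## LONG WRITE-UP

## 1. Introduction

Perturbative Quantum Chromodynamics (QCD) is needed at increasing loop order and for increasing numbers of partons. Its gluonic sector is the most expensive part of such computations, since the number of diagrams grows exponentially with the number $M$ of external gluons even for one colour ordering. It is therefore natural to ask what the computation must cost when the diagrams are treated together.

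String and worldline methods [1] collect the one-loop diagrams in a single expression. Starting from the background-gauge master formula of Ref. [2], Kapoyannis, Karanikas and Ktorides [3] automated the Grassmann integrations and Lorentz traces for $M=2,3,4$, and proposed the two-loop case as the next step. A sequel [4] treats the one-loop parameter representation for larger $M$. For on-shell one-loop amplitudes, integrand reduction and generalized unitarity [5] give an algorithm of cost $O(M^9)$ [6], which was improved by storing tree currents [7].

Beyond one loop, planar integrands can be generated recursively [8], and numerical two-loop computations have reached six gluons [9]. Closest to the present work are Refs. [10–12]. They show that partial fractions reduce an individual integral with four-dimensional external momenta to a finite list of topologies, and Bargieła and Yang [12] give this reduction at every loop order. They do not determine the cost of reducing the sum of all diagrams. We know of no earlier operation count in $M$ for that problem at $L\ge2$, and of no lower bound.

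The aim of this paper is to determine that cost for the planar diagrams at every loop order. It is $M^{5L}$, up to logarithms. The integral family we use is the planar case of the basis of Refs. [10,12]. The main step is a residue recursion in the spirit of Britto, Cachazo, Feng and Witten [13]; recursions for one-loop integral coefficients appear in Ref. [14]. Here the recursion is arranged to close on the points at which five denominators per loop vanish, repeated propagators included. Each such point then costs only $O(\log^2M)$ operations on average.

Section 2 derives the master formula and section 3 describes the algorithm. Section 4 contains the operation counts and the lower bound. Concluding remarks are made in section 5.

## 2. The $L$ loop master formula

Let $\Gamma^{(L)}$ be the coefficient of $N^L\,{\rm Tr}(t^{\alpha_1}\cdots t^{\alpha_M})$ in the bare $L$-loop one-particle irreducible (1PI) $M$-gluon function, in background Feynman gauge [15]. We use Euclidean notation and omit the coupling. The momenta $p_n$ and polarizations $e_n$ are four-dimensional. Loop momenta have $4-2\epsilon$ components and quantum gluons have $D_s$ components. Throughout, $M\ge5$, the order $L$ is fixed, and "bounded" means bounded by a function of $L$.

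Write $p_n=y_n-y_{n-1}$ with $y_{n+M}=y_n$, and call $n$ a *position*. The $L$ inner faces of a planar diagram carry loop variables $x_a=(\hat x_a,\mu_a)$, where $\hat x_a$ is the four-dimensional part. Put
$$w_a=x_a^2,\qquad X_a=(\hat x_a,w_a)\in\mathbb C^5 .$$
A line between face $a$ and position $n$ has the denominator
$$D_n(X_a)=(x_a-y_n)^2=w_a-2\hat x_a\cdot y_n+y_n^2, \tag{1}$$
which is an affine function of $X_a$. We assume:

**(G)** Any five of $D_1,\dots,D_M$ have exactly one common zero in $\mathbb C^5$, and no six have one.

This says that no five $y_n$ lie in a hyperplane and no six on a sphere. It holds for generic momenta, also on shell, because the two determinants involved are already non-zero for a generic null pentagon and null hexagon.

Split each quantum gluon into a four-vector and $D_s-4$ scalars. The kinetic operator is $-\mathcal D^2\delta_{\mu\nu}+2iF_{\mu\nu}$ for the vector and $-\mathcal D^2$ for scalars and ghosts. Cubic vertices contain one covariant derivative and quartic vertices none.

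For later use we allow an arbitrary four-vector $J_{mn}$, $m<n\le m+M$, to enter the diagram in place of the legs $m+1,\dots,n$. For $\Gamma^{(L)}$ itself, $J_{n-1,n}=e_n$ and the other $J_{mn}$ vanish. Expanding the kinetic operator gives the insertion on an outer line,
$$v_{mn}(x)=\Big[(2\hat x-y_m-y_n)\cdot J_{mn}-\sum_{c}J_{mc}\cdot J_{cn}\Big]\mathbb 1+2(y_n-y_m)\wedge J_{mn}-2\sum_cJ_{mc}\wedge J_{cn}. \tag{2}$$
Here $m<c<n$ and $(u\wedge v)_{\mu\nu}=u_\mu v_\nu-u_\nu v_\mu$. The wedge terms occur for the vector only. They correspond to the spin factor of Refs. [2,3].

Let $L\ge2$. Erasing the external legs of a diagram leaves its *skeleton*, a planar vacuum graph without bridges and with at most $3L-3$ edges. Fix the species of every edge, one term of every vertex factor, and the four-vector indices at the vertices. The number of skeletons with such choices is bounded.

Number the edges along the outer face by $s=1,\dots,k$. Edge $s$ borders exactly one inner face $a(s)$. A corner between consecutive outer edges, lying at position $n$, supplies a factor affine in the $\hat x_a$ and $y_n$. Alternatively, the covariant derivative at that corner absorbs a current and supplies a factor linear in $J_{mn}$.

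We collect all remaining factors in $K$. These are the inner propagators and vertices, the scalar flavour contractions and the symmetry factor. Thus $K$ is a polynomial in $D_s$, $\hat x_a$ and $\mu_a\cdot\mu_b$, divided by powers of the $(x_a-x_b)^2$. It depends neither on $M$ nor on the external data.

Define three matrices, indexed by an outer edge $s$ and a field component:

- $\Delta_n$ is diagonal, with entries $D_n(X_{a(s)})$.
- $C_n$ contains the corner factors without a current, and leads from $s$ to $s+1$.
- $V_{mn}$ has diagonal blocks $v_{mn}(x_{a(s)})$, and also contains the corner factors with a current.

Multiply both kinds of corner factor leading from $k$ to $1$ by a symbol $z$ with $z^2=0$. Then
$$G_n=\sum_{j\ge0}(\Delta_n^{-1}C_n)^j\Delta_n^{-1} \tag{3}$$
is a finite sum, with $j\le 2k-1$. The master formula is
$$\Gamma^{(L)}=\sum_{\rm skeletons}\int\prod_ad^{4-2\epsilon}x_a\;K\,[z]F,\qquad F=\sum_{\emptyset\ne U\subset\mathbb Z_M}{\rm tr}\prod_{n\in U}G_nV_{nn^+}. \tag{4}$$
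The product is in cyclic order, $n^+$ is the successor of $n$ in $U$, and $[z]$ takes the coefficient of $z$.

To see this, note that $G_n$ sums all stretches of the outer boundary between two consecutive insertions. A term of the trace is therefore a closed walk along that boundary which picks up the legs in their given order. The coefficient of $z$ selects the walks that go round once. These are exactly the ways of attaching the legs to the skeleton.

For $L=1$ we omit $z$ and take $G_n=1/D_n$. The integrand is then proportional to $F_{\rm vector}+(D_s-6)F_{\rm scalar}$. At $D_s=4$ this is the set of diagrams treated in Ref. [3].

We also need the open *chains*
$$A_{mn}=V_{mn}+\sum_{m<u<n}A_{mu}G_uV_{un}. \tag{5}$$
The poles of $A_{mn}$ belong to positions strictly between $m$ and $n$.

Put $r=2k$, or $r=1$ if $L=1$. The following property will be used twice.

**(P)** Every entry of $F$ or $A_{mn}$ is a sum of products, with one fraction in $X_a$ for each face. In each fraction the $D_n(X_a)$ occur with powers at most $r$. The degree of the numerator exceeds that of the denominator by at most $r$.

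Indeed, since $z^2=0$, a walk passes at most $2k-1$ corners, each of degree at most one. Each insertion (2) has degree at most one and, except at the end of a chain, is followed by a propagator of the same face.

## 3. Presenting the algorithm structure

### 3a. Pole coding

Choose $5r+1$ further affine functions $\lambda_j$ on $\mathbb C^5$ such that the enlarged list obeys (G). A generic choice will do. Put $\Lambda=\prod_j\lambda_j$. We call the $D_n(X_a)$ and $\lambda_j(X_a)$ the *physical* and *auxiliary walls* of face $a$.

A *node* $T$ is a choice of five walls for every face. There are $O(M^{5L})$ nodes. The $5L$ walls of $T$ are affine coordinates on $\mathbb C^{5L}$, and no other wall vanishes at their origin.

For $g$ regular at that origin, let $[g]_T$ be its Taylor series modulo the ideal generated by the $f^r$, $f\in T$. This is an array of bounded size, and arithmetic with such arrays costs $O(1)$ operations.

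The first lemma is a partial fraction expansion of a familiar kind [16]. We prove the version that we need.

**Lemma 1.** *Let affine functions $f_i$ on $\mathbb C^5$ obey (G). Let $H=Q/\prod_if_i^{k_i}$, with $Q$ a polynomial, $k_i\le r$ and $\sum_i k_i-\deg Q>4r$. For every set of five $f_i$, expand $H$ in these coordinates and keep the terms in which all five exponents are negative. The sum of the retained terms is $H$.*

*Proof.* We may take $Q$ to be a product of $q$ affine factors. Since $\sum k_i>4r$, at least five different $f_i$ occur in the denominator. Write one factor of $Q$ as a combination of these five and the constant $1$. Each resulting term has $q-1$ factors and still satisfies the degree inequality.

Repeating this, we reach fractions with constant numerator and at least five different $f_i$. If six occur, (G) provides an identity $1=\sum c_if_i$ among them. Multiplying by it lowers $\sum k_i$ and leaves at least five different $f_i$ in every term.

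Hence $H$ is a linear combination of negative-power monomials in exactly five $f_i$. Such a monomial is retained in full for its own set. It contributes nothing for any other set, because it has no pole on some member of that set. ∎

By (P), the lemma applies to $F/\prod_a\Lambda(X_a)$ in each face separately. We obtain
$$F=\prod_a\Lambda(X_a)\sum_T\frac{B_T}{\prod_{f\in T}f^r},\qquad B_T=\left[\frac{F\prod_{f\in T}f^r}{\prod_a\Lambda(X_a)}\right]_T , \tag{6}$$
where $B_T$ is read as a polynomial of degree below $r$ in each $f\in T$. The auxiliary poles are simple, so the prefactor cancels them. Every term of (6) is thus a polynomial of bounded degree divided by at most five different propagators per face.

Let $P(T)$ be the set of positions of the physical walls in $T$.

**Lemma 2.** *If $P(T)\neq\emptyset$, then*
$$B_T=\left[\frac{\prod_{f\in T}f^r}{\prod_a\Lambda(X_a)}\;{\rm tr}\prod_{n\in P(T)}G_nA_{nn^+}\right]_T, \tag{7}$$
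*where $n^+$ is the successor in $P(T)$. The chains in (7) are regular at the node.*

*Proof.* Suppose a set $U$ in (4) omits a position of $P(T)$. Its term has no pole on some $f\in T$, so its contribution to $B_T$ is divisible by $f^r$ and vanishes. By (5), the terms with $U\supset P(T)$ add up to the trace in (7). No wall of $T$ has its position strictly between $n$ and $n^+$, which gives regularity. ∎

Thus $B_T$ costs $O(1)$ operations once the arrays $[A_{mn}]_T$ are known for consecutive $m,n\in P(T)$. Computing these arrays separately from (5) would cost $O(M^2)$ per node. The next subsection removes this factor.

### 3b. Chain handling

**Lemma 3.** *The arrays $[A_{mn}]_T$, for all nodes $T$ and all consecutive $m,n\in P(T)$, can be computed in $O(M^{5L}\log^2M)$ operations.*

*Proof.* There are $O(M^2)$ nodes with $|P(T)|\le2$. For these we use (5) directly, at a total cost $O(M^4)$.

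Now let $|P(T)|\ge3$, and fix a consecutive pair $m,n$. Then $T$ has a physical wall at a third position, belonging to some face $a$. Remove this wall and call the remaining set $T_0$. The $5L-1$ walls of $T_0$ define a line. We treat together all requests that lead to the same triple $(T_0,m,n)$. There are $O(M^{5L-1})$ triples, each with $O(M)$ requests.

*The chain on a line.* Complete $T_0$ to a coordinate system by an affine function $t$ of $X_a$. Let $R$ be the algebra of polynomials in $z$ and the walls of $T_0$, modulo $z^2$ and the $r$-th powers of those walls. It has bounded dimension.

By (G), every other wall $g$ of face $a$ has the form
$$g=c_g(t-t_g),\qquad c_g\in\mathbb C\setminus\{0\},\quad t_g\in R,$$
and the differences $t_g-t_{g'}$ are invertible in $R$. The walls of other faces that are not in $T_0$ are invertible elements of $R$. An element of $R[t]/(g^r)$ is precisely an array at the node $T_0\cup\{g\}$.

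Let $\Lambda_0$ be the product of the auxiliary walls of face $a$ that are not in $T_0$. It has at least $5r-3>r$ factors. By (P), $A_{mn}/\Lambda_0$ is therefore a proper fraction in $t$ over $R$. Its denominator factors are pairwise comaximal, so it equals the sum of its principal parts.

At a pole $g=D_u(X_a)$ only the walks that visit position $u$ contribute, and their sum is $A_{mu}G_uA_{un}$. Hence
$$\frac{A_{mn}}{\Lambda_0}=\sum_{\substack{m<u<n\\ g=D_u(X_a)}}\frac1{g^r}\left[\frac{g^rA_{mu}G_uA_{un}}{\Lambda_0}\right]_{T_0\cup\{g\}}+\sum_{g\mid\Lambda_0}\frac1{g^r}\left[\frac{g^rA_{mn}}{\Lambda_0}\right]_{T_0\cup\{g\}}. \tag{8}$$

*The order of computation.* Process the triples by increasing number of physical walls in $T_0$. When these numbers are equal, process them by increasing $n-m$.

In the first sum of (8), the pairs $m,u$ and $u,n$ are consecutive at the node $T_0\cup\{g\}$. That node has as many physical walls as $T$, and both chains are shorter than $A_{mn}$. In the second sum, $m,n$ is a consecutive pair at a node with one physical wall fewer. So every array on the right of (8) has already been computed, either by an earlier triple or directly.

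*The cost of one triple.* Equation (8) is a sum of $O(M)$ fractions of bounded degree in $t$. We use two standard facts ([17], chapter 10), valid over any commutative $\mathbb C$-algebra of bounded dimension:

- Such a sum, with monic denominators, can be brought to a common denominator in $O(M\log^2M)$ operations.
- A polynomial of degree $O(M)$ can be reduced modulo $O(M)$ monic polynomials of bounded degree in $O(M\log^2M)$ operations.

Bring (8) to a common denominator. Reduce the numerator and the denominator modulo $(t-t_g)^r$ for all requested nodes $T_0\cup\{g\}$. The denominator is invertible at each of them. One division and one multiplication by $\Lambda_0$ per node then give all the requested arrays.

Multiplying $O(M\log^2M)$ by the number of triples proves the lemma. ∎

## 4. Results

### 4a. The operation count

For five-element sets of positions $S_1,\dots,S_L$ and integer indices $\nu$, define
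$$I(S;\nu)=\int\prod_ad^{4-2\epsilon}x_a\prod_a\prod_{n\in S_a}\big[(x_a-y_n)^2\big]^{-\nu_{an}}\prod_{a<b}\big[(x_a-x_b)^2\big]^{-\nu_{ab}}. \tag{9}$$

**Theorem 1.** *Assume (G). For arbitrary currents $J_{mn}$, a representation*
$$\Gamma^{(L)}=\sum_{S,\nu}c(S;\nu)\,I(S;\nu) \tag{10}$$
*with bounded indices and $O(M^{5L})$ terms can be computed in $O(M^{5L}\log^2M)$ operations. The coefficients are polynomials in $D_s$ and do not depend on $\epsilon$.*

*Proof.* Forming all $V_{mn}$ costs $O(M^3)$. Lemmas 2 and 3 give every $B_T$ with $P(T)\ne\emptyset$.

The number of nodes with $P(T)=\emptyset$ is bounded. At each of them we evaluate (4) directly in $O(M^3)$ operations, using one recursion of type (5) for each value of the least element of $U$.

Now multiply each term of (6) by $K$, and complete its physical walls in face $a$ to a five-element set $S_a$. The five $D_n(X_a)$ with $n\in S_a$ are affine coordinates for $X_a$. Moreover
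$$\mu_a\cdot\mu_b=\tfrac12\big[w_a+w_b-(x_a-x_b)^2\big]-\hat x_a\cdot\hat x_b .$$
The numerator is therefore a polynomial of bounded degree in the factors appearing in (9). Expanding it costs $O(1)$ per node. ∎

Up to the labels of at most $5L$ points, only finitely many integrals occur in (10). Their reduction to master integrals is a finite table of rational functions, independent of $M$. Applying this table at generic momenta adds $O(M^{5L})$ operations.

### 4b. Optimality of the exponent

The next theorem does not assume the family (9). It also covers any reduction that uses identities valid only after integration.

**Theorem 2.** *Let the momenta be off shell, let $\epsilon$ be generic, and put $q=\lfloor M/L\rfloor-2\ge5$. Suppose that $\Gamma^{(L)}=\sum_{t=1}^{\mathcal N}c_tI_t$, where*

- *each $c_t$ is rational in the $y_n$ and $e_n$, and polynomial in $D_s$;*
- *each $I_t$ is independent of $D_s$ and depends on at most $\kappa$ of the points $y_n$;*
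- *each $I_t$ continues analytically along all paths avoiding a proper algebraic subset, as Feynman integrals do.*

*Then*
$$\mathcal N\binom{\kappa}{5L}\ \ge\ \binom q5^{L}. \tag{11}$$
*In particular $\mathcal N=\Omega(M^{5L})$ when $\kappa$ is bounded.*

*Proof. Step 1: the highest power of $D_s$.* Powers of $D_s$ come from closed scalar flavour lines. The coefficient $\Gamma_*$ of $D_s^L$ needs $L$ such lines, with no edge in common.

These lines generate the cycle space of the diagram, which has no bridges. So the diagram consists of $L$ scalar cycles that touch at quartic vertices in a tree-like pattern. Each contact has a non-zero constant weight, coming from ${\rm Tr}\,\phi_I\phi_I\phi_J\phi_J$.

A diagram in which an end cycle has no legs is scaleless. In the remaining diagrams every cycle bounds an inner face, and its propagators have distinct positions. Call the set of these positions $U_a$.

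Thus $\Gamma_*$ is a sum of products of $L$ one-loop integrals. By partial fractions and tensor reduction [18], each factor is a rational combination of scalar pentagons $I_5(S)$ and scalar integrals with at most four points. The coefficient of $I_5(S)$ is the residue of the integrand at the common zero $X_S$ of the $D_n$, $n\in S$.

For disjoint sets $S_a$, let $c(S_1,\dots,S_L)$ be the resulting coefficient of $\prod_aI_5(S_a)$ in $\Gamma_*$.

*Step 2: many coefficients are non-zero.* Fix a diagram whose cycles form a row, each touching the next. Neighbouring sets $U_a$ share two positions and the other pairs are disjoint. Distribute the $M-2(L-1)$ unshared positions so that every cycle has at least $q$ of them. Choose any five unshared positions $S_a\subset U_a$ in each cycle. This gives at least $\binom q5^L$ choices, with different unions $\Sigma=\bigcup_aS_a$.

We claim that $c(S_1,\dots,S_L)$ is not identically zero. Set all polarizations equal to one generic null vector $e$. The two-gluon insertions in (2) then vanish. Every contributing diagram has exactly $M+2(L-1)$ propagators, and its insertions are $e\cdot(2\hat x_a-y_{n-1}-y_n)$.

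For the fixed diagram, consider the equations
$$D_u(X_{S_a})=0,\qquad u\in U_a\setminus S_a .$$
Each of them puts a point $y_u$, $u\notin\Sigma$, on the sphere through $S_a$. No point is put on more than two spheres. The equations can therefore be imposed together, and at a generic solution no other denominator and no insertion vanishes.

Multiply $c(S_1,\dots,S_L)$ by all these $D_u(X_{S_a})$ and approach such a solution. Only diagrams containing all the corresponding propagators survive. By the propagator count, they have the same sets $U_a$ as the fixed diagram. These sets determine the contacts and hence the diagram. The limit is thus a single non-zero term, which proves the claim.

*Step 3: a branch point of the pentagon.* Up to normalization,
$$I_5=\Gamma(3+\epsilon)\int d^5\alpha\,\delta\Big(1-\sum_i\alpha_i\Big)\,(\mathcal F-i0)^{-3-\epsilon},\qquad\mathcal F=\sum_{i<j}\alpha_i\alpha_js_{ij},$$
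with $s_{ij}=(y_i-y_j)^2$. These ten invariants are independent for five points in $\mathbb C^4$.

Consider $s_{i,i\pm1}=1$ and $s_{i,i\pm2}=-1$, with indices modulo five. The matrix $s$ has eigenvalues $0$ and $\pm\sqrt5$, each non-zero one twice. Its kernel is spanned by $(1,1,1,1,1)$.

Its principal minors of orders two and three are $-s_{ij}^2$ and $2s_{ij}s_{jk}s_{ik}$, which are non-zero. Those of order four are non-zero because the kernel vector has no zero entry. So $\mathcal F$ has a non-degenerate stationary point with value zero at the centre of the simplex, and none on a proper face of positive dimension. The vertices produce no additional pinch, since all $s_{ij}\ne0$.

We now use the Landau–Pham theorem [19]. It states that near such an isolated, non-degenerate pinch the integral is a holomorphic function plus a singular term whose leading behaviour is given by the quadratic approximation. Here
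$$\Gamma(3+\epsilon)\int d^4u\,\big(f+{\rm quadratic}(u)-i0\big)^{-3-\epsilon}\ \propto\ \Gamma(1+\epsilon)\,(f-i0)^{-1-\epsilon},$$
and the stationary value $f$ is a non-zero multiple of $\det s$. Hence, locally,
$$I_5=W_0+W_1\,(\det s)^{-1-\epsilon},\qquad W_0,W_1\ \text{holomorphic},\quad W_1\ne0. \tag{12}$$

At this configuration the five points are affinely independent, and the gradient of $\det s$ with respect to $y_i$ is proportional to $y_i-\frac15\sum_jy_j\neq0$. So the divisor $\det s=0$ can be encircled by moving any one of the five points.

*Step 4: some $I_t$ depends on all of $\Sigma$.* Fix one of the choices from Step 2. Continue the identity for $\Gamma_*$ to a neighbourhood of a point where (12) holds for every $S_a$. Take this point generic on the intersection of the $L$ divisors.

Each divisor says that the five points of $S_a$ lie on a common null cone, and this leaves any four of them unconstrained. A one-loop integral can be singular only where a Gram or Cayley determinant of two or more of its points vanishes [20]. Therefore all pentagons other than the $I_5(S_a)$ are regular in this neighbourhood.

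Choose a generic base point in the neighbourhood. For $n\in S_a$, let $\gamma_n$ denote continuation around the divisor of $S_a$ along a small loop on which only $y_n$ moves. In any fixed order, put
$$\Omega=\prod_{n\in\Sigma}(\gamma_n-1).$$
Rational coefficients are unaffected by the $\gamma_n$. A function independent of $y_n$ stays so under continuation, and is fixed by $\gamma_n$. Hence $\Omega$ annihilates every term whose integral is independent of some $y_n$, $n\in\Sigma$.

The only terms of $\Gamma_*$ that depend on all of $\Sigma$ in this sense are products of $L$ pentagons partitioning $\Sigma$. A partition other than $S_1,\dots,S_L$ contains a regular pentagon, so its product is annihilated too. By (12),
$$\Omega\,\Gamma_*=c(S_1,\dots,S_L)\,(e^{-2\pi i\epsilon}-1)^{5L}\prod_a\Big[W_1(\det s)^{-1-\epsilon}\Big]_{S_a}\ \ne\ 0 .$$

But $\Gamma_*$ is a rational combination of the $I_t$. So at least one $I_t$ depends on all $5L$ points of $\Sigma$. A single $I_t$ can do this for at most $\binom\kappa{5L}$ sets $\Sigma$, and (11) follows. ∎

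Any algorithm that lists the terms of such a representation therefore needs $\Omega(M^{5L})$ steps. Theorem 1 attains this up to the factor $\log^2M$.

### 4c. Amplitudes and other colour structures

**Theorem 3.** *For generic on-shell momenta, the bare leading-colour $L$-loop $M$-gluon amplitude $\mathcal A^{(L)}$ can be brought to the form (10) in $O(M^{5L}\log^2M)$ operations.*

*Proof.* The amplitude is the sum of trees whose vertices are the classical vertices and the background-field 1PI functions [21]. Tadpoles and self-energies on external legs are scaleless and are dropped.

The tree lines may be taken four-dimensional. Otherwise, following lines polarized in the extra dimensions would lead to a vertex with exactly one such index, and that vertex vanishes by rotation invariance.

Let $J_{mn}=\sum_\ell\hbar^\ell J^{(\ell)}_{mn}$ be the sum of subtrees containing the legs $m+1,\dots,n$, with the root propagator included. Set it to zero for $n-m\ge M-1$. Its lowest term is the Berends–Giele current [22]. Mark one loop vertex of each tree and weight it by its loop number. The weights in a tree add up to $L$, so
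$$L\,\mathcal A^{(L)}=\sum_{\ell=1}^L\ell\,[\hbar^{L-\ell}]\,\Gamma^{(\ell)}[J]. \tag{13}$$

Assume inductively that each $J^{(\ell)}$, $\ell<L$, is given as a combination of $O(M^{5\ell})$ integrals (9). A product of such integrals is again of the form (9).

In the $\ell$-th term of (13), fix an ordered list of $j$ integrals, with total loop number $L-\ell$, to be supplied by the currents. There are $O(M^{5(L-\ell)})$ lists. Let $J_1,\dots,J_j$ be the coefficients of these integrals in $J$.

Apply Theorem 1 to the current $J^{(0)}+\sum_i\eta_iJ_i$, where the $\eta_i$ commute and $\eta_i^2=0$. Then take the coefficient of $\eta_1\cdots\eta_j$ and divide by $j!$. Adjoining the $\eta_i$ only enlarges the algebra $R$ by a bounded factor. Each run costs $O(M^{5\ell}\log^2M)$, which gives the stated total.

It remains to construct $J^{(\ell)}$ for $\ell<L$. We proceed by increasing $\ell$ and increasing $n-m$.

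- A classical root vertex costs $O(M^{5\ell+4})$ in all, since it involves at most four positions.
- A loop vertex at the root is given by (4) on the positions $m,\dots,n$, with the root treated as one more leg. It contains only currents of lower loop order. By the preceding argument, all such terms cost $O(M^{5\ell+2}\log^2M)$.

Both costs are within the bound. ∎

For the other colour structures we obtain a polynomial, but much cruder, estimate. The method reduces after every multiplication, as is done at one loop in Ref. [23].

**Theorem 4.** *Let $L\ge2$ and let the momenta be generic and off shell. The coefficient of any fixed product of ordered colour traces in the $L$-loop 1PI function, non-planar diagrams included, can be reduced in $O(M^{36(L-1)})$ operations. The resulting integrals have at most $18(L-1)$ propagators and numerators of bounded degree.*

*Proof.* Fix a ribbon skeleton and assign each trace to a face. The skeleton has at most $6L-6$ corners. There are therefore $O(M^{6L-6})$ ways to decide which legs lie at each corner and on each side of each edge.

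For an edge with momentum $k$, the interleavings of the legs on its two sides are monotone paths in a grid with $O(M^2)$ points. Each grid point carries a denominator affine in $(\hat k,k^2)$. Set the first denominator aside. The others along any one path obey (G), because their successive offsets are independent generic momenta.

Sweep through the grid. At each point keep the partial sum in the form
$$\sum_S \frac{Q_S}{\prod_{i\in S}D_i},\qquad |S|\le5,\quad\deg Q_S\le|S|,$$
where each $S$ lies on one path. One step multiplies by an affine vertex and a new propagator. If six denominators result, they span the affine functions. Write the numerator as a homogeneous polynomial of degree six in them, and cancel one factor from each monomial. This restores the stated form.

An edge thus costs $O(M^{12})$ operations and gives $O(M^{10})$ terms, each with at most six propagators. The product over at most $3L-3$ edges has $O(M^{30(L-1)})$ terms. Multiplying by the number of leg assignments proves the theorem. ∎

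## 5. Concluding remarks

The computation carried out in Ref. [3] for one loop and up to four gluons has been extended to every multiplicity and every loop order, and continued as far as a fixed family of scalar integrals. For planar diagrams the cost is $O(M^{5L}\log^2M)$, which is $O(M^{10}\log^2M)$ at two loops. Theorem 2 shows that the exponent is forced by the analytic structure of the off-shell function.

The constants in these bounds grow quickly with $L$, and numerical stability has not been studied. No claim is made about speed at the multiplicities of present collider computations.

The lower bound concerns the off-shell function with its full dependence on $\epsilon$ and $D_s$. It does not exclude a cheaper computation of renormalized quantities at $\epsilon=0$, where pentagons reduce to boxes. Whether the exponent $4L$ can be reached there remains open, as does the optimal exponent for non-planar diagrams.

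## References

[1] Z. Bern and D. A. Kosower, Nucl. Phys. B **379** (1992) 451; M. J. Strassler, Nucl. Phys. B **385** (1992) 145.

[2] S. D. Avramis, A. I. Karanikas and C. N. Ktorides, Phys. Rev. D **66** (2002) 045017. For two loops see A. I. Karanikas and C. N. Ktorides, arXiv:hep-th/0301214.

[3] A. S. Kapoyannis, A. I. Karanikas and C. N. Ktorides, arXiv:hep-th/0403148.

[4] *A numerical algorithm for efficiently obtaining a Feynman parameter representation of one-gluon loop QCD Feynman diagrams for a large number of external gluons*, arXiv:hep-th/0507128.

[5] G. Ossola, C. G. Papadopoulos and R. Pittau, Nucl. Phys. B **763** (2007) 147; W. T. Giele, Z. Kunszt and K. Melnikov, arXiv:0801.2237.

[6] W. T. Giele and G. Zanderighi, JHEP **06** (2008) 038.

[7] S. Badger, B. Biedermann and P. Uwer, arXiv:1011.2900.

[8] *All-loop planar integrands in Yang-Mills theory from recursion*, arXiv:2503.15860; Y.-X. Tao, arXiv:2604.20377.

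[9] S. Abreu et al., arXiv:1703.05273; *Numerical two-loop six-gluon QCD amplitudes*, arXiv:2612.28225.

[10] J. Gluza, K. Kajda and D. A. Kosower, Phys. Rev. D **83** (2011) 045012.

[11] R. H. P. Kleiss, I. Malamos, C. G. Papadopoulos and R. Verheyen, arXiv:1206.4180.

[12] P. Bargieła and T.-Z. Yang, arXiv:2408.06325 and arXiv:2503.16299. See also S. Yi, arXiv:2611.10065.

[13] R. Britto, F. Cachazo, B. Feng and E. Witten, Phys. Rev. Lett. **94** (2005) 181602.

[14] Z. Bern, N. E. J. Bjerrum-Bohr, D. C. Dunbar and H. Ita, arXiv:hep-ph/0507019.

[15] L. F. Abbott, Nucl. Phys. B **185** (1981) 189.

[16] K. C. Chung and T. H. Yao, SIAM J. Numer. Anal. **14** (1977) 735; M. Brion and M. Vergne, Ann. Sci. École Norm. Sup. **32** (1999) 715.

[17] J. von zur Gathen and J. Gerhard, *Modern Computer Algebra*, 3rd ed., Cambridge University Press (2013).

[18] G. Passarino and M. Veltman, Nucl. Phys. B **160** (1979) 151.

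[19] L. D. Landau, Nucl. Phys. **13** (1959) 181; F. Pham, *Singularities of Integrals*, Springer (2011).

[20] S. Abreu, R. Britto, C. Duhr and E. Gardi, arXiv:1702.03163.

[21] L. F. Abbott, M. T. Grisaru and R. K. Schaefer, Nucl. Phys. B **229** (1983) 372.

[22] F. A. Berends and W. T. Giele, Nucl. Phys. B **306** (1988) 759.

[23] F. Buccioni, S. Pozzorini and M. Zoller, arXiv:1710.11452.
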